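\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Gradient estimates under integral Ricci bounds]{An elementary proof of the $L^p$ gradient estimates under integral Ricci lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marini, Meda, Pigola and Veronelli proved that the $L^p$ norms of a function and of its Laplacian control the $L^p$ norm of its gradient on complete manifolds whose Ricci curvature is bounded from below in a local integral sense. We give a short, self-contained proof of their theorem, valid for all $1<p<\infty$. It consists of an integration by parts in Bochner's formula and two estimates along geodesics. It needs no Moser iteration, isoperimetric estimate, covering lemma, semigroup theory or interpolation. Their gradient estimate under global integral bounds follows by scaling, without harmonic coordinates.
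\end{abstract}

\maketitle

\section{Introduction}

This note concerns the inequality
\begin{equation}\tag{GE$(p)$}\label{GE}
\|\nabla u\|_p\le C\,\big[\|u\|_p+\|\Delta u\|_p\big]\qquad\forall u\in C_c^\infty(M)
\end{equation}
on a complete $n$ dimensional Riemannian manifold $M$. Our aim is to derive it from integral lower bounds on the Ricci curvature by elementary means. The statements are in Section~\ref{s:main}; first we review what is known.

\smallskip
In $\mathbb R^n$ the inequality is classical for all $1<p<\infty$. For $1<p\le2$ it holds on every complete manifold, by a theorem of Coulhon and Duong \cite{CD}. For $p>2$ it holds when the Ricci curvature has a pointwise lower bound. This follows from Bakry's work on the Riesz transform \cite{B}, and Cheng, Thalmaier and Thompson \cite{CTT} gave a probabilistic proof. Marini, Meda, Pigola and Veronelli \cite{MMPV} showed that \ref{GE} can fail for $p>2$, and proved that it does hold for $1<p\le p_0$ if $p_0>n$ and the part of the Ricci curvature lying below a constant has small $L^{p_0/2}$ averages on unit balls \cite[Theorem~A]{MMPV}. This is the theorem that we reprove. Their counterexamples and higher order estimates are not treated here.

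\smallskip
The proof in \cite{MMPV} starts from the local $L^\infty$ gradient estimate of Dai, Wei and Zhang \cite[Theorem~1.9]{DWZ}. That estimate is obtained by Moser iteration from the main theorem of \cite{DWZ}, a local isoperimetric inequality, which in turn rests on the comparison theorems of Petersen and Wei \cite{PW}, a lemma of Gromov and a Vitali covering. A second covering gives \ref{GE} for $p=p_0$, and smaller exponents are reached through the $L^p$ theory of the heat semigroup and the Riesz--Thorin theorem.

\smallskip
We never estimate $\nabla u$ pointwise. Our argument has two parts.
\begin{enumerate}
\item Bochner's formula, tested against $|\nabla u|^{p-2}\nabla u$, gives \ref{GE} at once if the negative part of the Ricci curvature is small, as a quadratic form, relative to the Dirichlet energy. The point is to keep the Hessian term, which absorbs the terms containing $u$ and $\Delta u$.
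\item The integral curvature bound implies this smallness. Most geodesics issuing from a set of small volume leave it quickly, so a function supported there is controlled by the integrals of its gradient over short segments.
\end{enumerate}
Apart from Bochner's formula and the basic properties of geodesic polar coordinates, all the geometry needed for (1) and (2) is proved below.

\smallskip
Both parts have precedents. The test field in (1) is the one used by Kovalenko and Semenov \cite{KS} for Euclidean operators with form bounded drift; see also \cite{Ki}. On manifolds, G\"uneysu and Pigola \cite{GP} used it to bound $\|\nabla u\|_p$ in terms of $\|\nabla^2u\|_p$, a norm which is not under control here. Form bounds on the Ricci curvature are a familiar hypothesis in the semigroup approach to gradient estimates; see for instance \cite{Co}. In (2) we use, and reproduce, the Laplacian comparison of \cite{PW}. The idea of viewing a family of geodesics from both ends comes from Gromov's lemma, as used in \cite[Section~4]{DWZ}, and from the segment inequality of Cheeger and Colding \cite{CC}. The passage from a Faber--Krahn inequality to a Sobolev inequality by truncation is standard \cite{BCLS}, and it is especially short here because a subcritical exponent suffices.

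\smallskip
After fixing the notation in Section~\ref{s:main}, we carry out (1) in Section~\ref{s:form} and (2) in Section~\ref{s:local}. Section~\ref{s:global} deals with global integral bounds.

\section{Assumptions and main results}\label{s:main}

Let $(M,g)$ be a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, with distance $d$, volume measure $\mu$ and open balls $B_R(x)$. Integrals are taken with respect to $\mu$ unless another measure is shown, and $\fint$ denotes an average. We write $\Delta=\dive\nabla$, and $\min\ric$ for the least eigenvalue of the Ricci tensor. Curvature is measured as in \cite{MMPV}.

\begin{definition}
For $K\ge0$, $R>0$ and $q>2$, put
\[
\varrho_K:=\big(\min\ric+(n-1)K^2\big)_-,
\qquad
k(q/2,R,K):=\sup_{x\in M}R^2\Big(\fint_{B_R(x)}\varrho_K^{q/2}\Big)^{2/q}.
\]
\end{definition}

The following statement contains \cite[Theorem~A]{MMPV}, where $q$ is called $p_0$ and $p\le p_0$.

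\begin{theoremA}\label{t:A}
Let $n<q<\infty$ and $K\ge0$. There is $\varepsilon=\varepsilon(n,q,K)>0$ such that, if $k(q/2,1,K)\le\varepsilon$, then \ref{GE} holds for every $1<p<\infty$, with $C=C(n,p,q,K)$.
\end{theoremA}

\begin{remark}
The exponents $p>q$ require no separate argument in our proof. They could also be obtained from \cite[Theorem~1.9]{DWZ} and Jensen's inequality, so our contribution is the method rather than the wider range.
\end{remark}

By scaling we recover \cite[Theorem~B]{MMPV}, whose original proof relies on lower bounds for the $W^{1,q}$ harmonic radius.

\begin{theoremA}\label{t:B}
If $M$ has positive injectivity radius and $\varrho_0\in L^{q/2}(M)$ for some $n<q<\infty$, then \ref{GE} holds for every $1<p<\infty$.
\end{theoremA}

\section{Gradient estimates: form bounded Ricci curvature}\label{s:form}

The first lemma replaces both the Moser iteration and the interpolation.

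\begin{lemma}\label{l:bochner}
Let $p>2$ and $\Lambda\ge0$. Suppose that
\begin{equation}\label{f:form}
\int_M\varrho_0f^2\le\frac2{p^2}\int_M|\nabla f|^2+\Lambda\int_Mf^2
\end{equation}
for all compactly supported Lipschitz functions $f\ge0$. Then, with $c:=\sqrt n+p-2$,
\[
\|\nabla u\|_p\le\frac c{\sqrt2}\,\big\|\Delta u-(\Lambda+1)u\big\|_p\qquad\forall u\in C_c^\infty(M).
\]
\end{lemma}

\begin{proof}
Set
\[
w:=|\nabla u|,\qquad X:=w^{p-2}\nabla u,\qquad I:=\int_Mw^p,\qquad J:=\int_Mw^{p-2}|\nabla^2u|^2.
\]
Since $p>2$, the field $X$ is $C^1$, and $\nabla X=0$ where $w=0$. Elsewhere,
\begin{align*}
\langle\nabla^2u,\nabla X\rangle&=w^{p-2}\big(|\nabla^2u|^2+(p-2)|\nabla w|^2\big)\ge w^{p-2}|\nabla^2u|^2,\\
|\dive X|&\le w^{p-2}\big(|\Delta u|+(p-2)|\nabla w|\big)\le c\,w^{p-2}|\nabla^2u|,
\end{align*}
because $|\nabla w|\le|\nabla^2u|$. Pair Bochner's formula $\dive\nabla^2u=d\Delta u+\ric(\nabla u,\cdot)$ with $X$ and integrate by parts:
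\[
\int_M\Delta u\,\dive X=\int_M\langle\nabla^2u,\nabla X\rangle+\int_M\ric(\nabla u,X)\ge J-\int_M\varrho_0w^p\ge\frac J2-\Lambda I.
\]
The last step is \eqref{f:form} for $f=w^{p/2}$, which satisfies $\int_M|\nabla f|^2\le p^2J/4$. We also have $-\int_Mu\dive X=I$. Hence, with $F:=\Delta u-(\Lambda+1)u$, the inequalities of H\"older and Young give
\[
\frac J2+I\le\int_MF\dive X\le c\,\|F\|_p\,I^{\frac12-\frac1p}J^{\frac12}\le\frac J2+\frac{c^2}2\,\|F\|_p^2\,I^{1-\frac2p}.
\]
Thus $I^{2/p}\le c^2\|F\|_p^2/2$, as required.
\end{proof}

\begin{remark}
If $\ric\ge-(n-1)K^2$, then \eqref{f:form} is trivial with $\Lambda=(n-1)K^2$. So Lemma~\ref{l:bochner} alone proves \ref{GE} for $p>2$ under a pointwise lower bound.
\end{remark}

The case $p\le2$ is known \cite{CD}. We include the direct argument for completeness; compare \cite[Lemma~1.6]{HMRV}.

\begin{lemma}\label{l:small}
If $1<p\le2$, then $(p-1)\|\nabla u\|_p^2\le\|u\|_p\|\Delta u\|_p$ for all $u\in C_c^\infty(M)$.
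\end{lemma}

\begin{proof}
Let $v:=(u^2+\tau)^{1/2}$, with $\tau>0$. Then
\[
(p-1)\int_Mv^{p-2}|\nabla u|^2\le\int_M\langle\nabla(uv^{p-2}),\nabla u\rangle=-\int_Muv^{p-2}\Delta u\le\|u\|_p^{p-1}\|\Delta u\|_p.
\]
By H\"older's inequality, $\|\nabla u\|_p^2\le\|v\|_{L^p(\supp u)}^{2-p}\int_Mv^{p-2}|\nabla u|^2$. Now let $\tau\to0$.
\end{proof}

\section{Gradient estimates: local integral Ricci bounds}\label{s:local}

To prove Theorem~\ref{t:A} it remains to verify \eqref{f:form}. In this section $q>n$ and $K\ge0$ are fixed, and $C$ denotes constants depending only on $n$, $q$ and $K$.

\smallskip
Up to a null set, $B_1(x)$ is parametrised by $\exp_x(r\theta)$, where $\theta$ is a unit vector and $0<r<\ell$. Here $\ell=\ell(\theta)$ is the minimum of $1$ and the cut distance in the direction $\theta$. Write $d\mu=A(r,\theta)\,dr\,d\theta$, and denote derivatives in $r$ by primes. Recall that $H:=A'/A$ satisfies $H=(n-1)/r+O(r)$ as $r\to0$, and the Riccati inequality
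\[
H'+\frac{H^2}{n-1}\le-\ric(\partial_r,\partial_r)\le(n-1)K^2+\varrho_K.
\]
Define
\[
a(r):=(re^{Kr})^{n-1},\qquad h:=a'/a,\qquad \psi=\psi_x:=(H-h)_+,\qquad\Theta:=A/a,
\]
so that
\begin{equation}\label{f:theta}
\Theta'\le\psi\,\Theta.
\end{equation}
The following estimate and its proof are due to Petersen and Wei \cite{PW}.

\begin{lemma}\label{l:PW}
For every $x\in M$ we have $\int_{B_1(x)}\psi_x^q\le C\int_{B_1(x)}\varrho_K^{q/2}$.
\end{lemma}

\begin{proof}
The function $h=(n-1)(K+1/r)$ is positive and satisfies $h'+h^2/(n-1)\ge(n-1)K^2$. Where $\psi>0$, we therefore have $\psi'+(\psi^2+2h\psi)/(n-1)\le\varrho_K$ and $A'=(\psi+h)A$. Dropping a negative multiple of $h\psi^{q-1}A$, we obtain
\[
(\psi^{q-1}A)'\le(q-1)\,\varrho_K\psi^{q-2}A-\frac{q-n}{n-1}\,\psi^qA.
\]
This also holds where $\psi=0$, since $q>2$. The function $\psi^{q-1}A$ is nonnegative and vanishes at $0$. Hence, for $r<\ell$,
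\[
\int_0^r\psi^qA\,d\sigma\le C\int_0^r\varrho_K\psi^{q-2}A\,d\sigma
\le C\Big(\int_0^r\varrho_K^{q/2}A\,d\sigma\Big)^{2/q}\Big(\int_0^r\psi^qA\,d\sigma\Big)^{1-2/q}.
\]
Thus $\int_0^r\psi^qA\,d\sigma\le C\int_0^r\varrho_K^{q/2}A\,d\sigma$. Let $r\to\ell$ and integrate in $\theta$.
\end{proof}

If $y$ is not in the cut locus of $x$, let $\gamma_{xy}:[0,1]\to M$ be the minimal geodesic from $x$ to $y$. This condition is open and symmetric in $(x,y)$. When one point is fixed it excludes only a null set, which we ignore. We now estimate along $\gamma_{xy}$, first from $x$ and then from $y$.

\begin{lemma}\label{l:geo}
There is $C_0=C_0(n,q,K)\ge1$ such that the following hold for $0<t\le1/2$.
\begin{enumerate}
\item[(i)] For every $x\in M$ and every open set $\Omega$,
\[
\mu\{y\in B_1(x):\gamma_{xy}(t)\in\Omega\}\le C_0\,t^{-n}\mu(\Omega)+C_0\int_{B_1(x)}\varrho_K^{q/2}.
\]
\item[(ii)] For every $y\in M$ and every Lipschitz function $f\ge0$,
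\[
\int_{\{x\in B_1(y)\,:\,f(\gamma_{xy}(t))=0\}}f^2\le C_0\,t^2\int_{B_1(y)}\big(|\nabla f|^2+\psi_y^2f^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use polar coordinates at $x$. By \eqref{f:theta}, $(\Theta^{1/q})'\le r^{-(n-1)/q}\,\psi A^{1/q}$. Since $q>n$, the function $r^{-(n-1)/q}$ belongs to $L^{q/(q-1)}(0,1)$, so H\"older's inequality gives
\[
\Theta(r)^{1/q}\le\Theta(tr)^{1/q}+C\Big(\int_0^\ell\psi^qA\,d\sigma\Big)^{1/q},\qquad 0<r<\ell.
\]
Taking $q$-th powers and multiplying by $a(r)$, we get
\[
A(r)\le C\,t^{1-n}A(tr)+C\int_0^\ell\psi^qA\,d\sigma.
\]
Integrate this over the pairs $(r,\theta)$ with $r<\ell$ and $\exp_x(tr\theta)\in\Omega$. The left side gives the measure to be estimated. After the substitution $\sigma=tr$, the first term on the right contributes at most $Ct^{-n}\mu(\Omega)$. The second contributes at most $C\int_{B_1(x)}\psi_x^q$, and Lemma~\ref{l:PW} applies.

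\smallskip
(ii) Use polar coordinates at $y$, and put $G:=|\nabla f|+\psi_yf$. By \eqref{f:theta}, $(f\Theta^{1/2})'\le G\,\Theta^{1/2}$ almost everywhere. If $x=\exp_y(r\theta)$, then $\gamma_{xy}(t)=\exp_y((1-t)r\theta)$. When $f$ vanishes at this point, the Cauchy--Schwarz inequality gives, for almost every $\theta$,
\[
f(x)^2A(r)\le t\,a(r)\int_{(1-t)r}^rG^2\,\Theta\,d\sigma\le C\,t\int_{(1-t)r}^rG^2A\,d\sigma,
\]
because $a(r)\le Ca(\sigma)$ for $r/2\le\sigma\le r\le1$. Integrate in $r$ and $\theta$. A given $\sigma$ occurs only for $\sigma\le r\le\sigma+t$, which produces the second factor $t$.
\end{proof}

We can now specify the constant in Theorem~\ref{t:A}. Define $D$ and $\varepsilon$ by
\[
D:=2\cdot4^nC_0,\qquad C_0\,\varepsilon^{q/2}=\frac1{4D^2}.
\]

\begin{proposition}\label{p:form}
Suppose that $k(q/2,1,K)\le\varepsilon$. For every $\delta>0$ there is $C_\delta=C_\delta(n,q,K)$ such that
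\begin{equation}\label{f:infinitesimal}
\int_M\varrho_Kf^2\le\delta\int_M|\nabla f|^2+C_\delta\int_Mf^2
\end{equation}
for all compactly supported Lipschitz functions $f\ge0$.
\end{proposition}

\begin{proof}
Write $V(x):=\mu(B_1(x))$, so that $\int_{B_1(x)}\varrho_K^{q/2}\le\varepsilon^{q/2}V(x)$. Lemma~\ref{l:geo}(i), with $t=1/4$ and $\Omega=B_{1/4}(x)$, gives $V(x)\le\frac D2\mu(B_{1/4}(x))+\frac12V(x)$, that is, $V(x)\le D\mu(B_{1/4}(x))$. Using this twice, we find that
\begin{equation}\label{f:doubling}
V(x)\le D\,V(z)\le D^2\mu(B_{1/4}(z))\qquad\text{whenever }d(x,z)<1/2.
\end{equation}
Fix a ball $B=B_{1/2}(z)$, and let $\|\cdot\|_{m,B}$ be the $L^m$ norm for the \emph{probability} measure $\nu:=\mu/\mu(B)$ on $B$. Every $x\in B$ satisfies $B\subset B_1(x)$ and, by \eqref{f:doubling} and the choice of $\varepsilon$,
\begin{equation}\label{f:quarter}
C_0\int_{B_1(x)}\varrho_K^{q/2}\le\frac{\mu(B)}4.
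\end{equation}
In particular $\|\varrho_K\|_{q/2,B}\le1$, and $\|\psi_x\|_{q,B}\le C$ by Lemma~\ref{l:PW}. Define $s>2$ by $1/s+1/q=1/2$.

\smallskip
\emph{Step 1: a Faber--Krahn inequality.} Let $f\ge0$ be Lipschitz and vanish outside $B$, and let $\Omega:=\{f>0\}$. We claim that
\begin{equation}\label{f:FK}
\|f\|_{2,B}^2\le C\,\nu(\Omega)^{2/n}\big(\|\nabla f\|_{2,B}^2+\|f\|_{s,B}^2\big).
\end{equation}
We may assume $\Omega\neq\emptyset$. Define $t>0$ by $t^n=4C_0\,\nu(\Omega)$. If $t>1/2$, the claim follows from $\|f\|_{2,B}\le\|f\|_{s,B}$. Otherwise Lemma~\ref{l:geo}(i) and \eqref{f:quarter} show that
\[
\nu\{y\in B:f(\gamma_{xy}(t))=0\}\ge\frac12\qquad\forall x\in B.
\]
Multiply by $f(x)^2$, integrate in $x$, exchange the order of integration and apply Lemma~\ref{l:geo}(ii):
\[
\frac12\,\|f\|_{2,B}^2\le C_0\,t^2\sup_{y\in B}\big(\|\nabla f\|_{2,B}^2+\|\psi_yf\|_{2,B}^2\big).
\]
Since $\|\psi_yf\|_{2,B}\le\|\psi_y\|_{q,B}\|f\|_{s,B}\le C\|f\|_{s,B}$, this proves \eqref{f:FK}.

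\smallskip
\emph{Step 2: proof of \eqref{f:infinitesimal} when $f$ vanishes outside $B$.} Normalise $f$ so that $\|f\|_{s,B}=1$. Then $\nu\{f>\lambda\}\le\lambda^{-s}$ for $\lambda>0$, and \eqref{f:FK} gives
\[
\|(f-\lambda)_+\|_{2,B}^2\le C\lambda^{-2s/n}\big(\|\nabla f\|_{2,B}^2+1\big).
\]
By homogeneity, $\int_0^\infty\lambda^{s-3}(b-\lambda)_+^2\,d\lambda=c_sb^s$ for all $b\ge0$, with $0<c_s<\infty$. Splitting the integral at $\lambda=L$, we obtain
\[
c_s=\int_0^\infty\lambda^{s-3}\|(f-\lambda)_+\|_{2,B}^2\,d\lambda
\le\frac{L^{s-2}}{s-2}\,\|f\|_{2,B}^2+CL^{-\kappa}\big(\|\nabla f\|_{2,B}^2+1\big),
\]
where $\kappa:=2s/n-(s-2)=2s(1/n-1/q)>0$. Choose $L$ so that $CL^{-\kappa}\le\frac12c_s\min(\delta,1)$. Then $1\le\delta\|\nabla f\|_{2,B}^2+C_\delta\|f\|_{2,B}^2$. On the other hand,
\[
\fint_B\varrho_Kf^2\le\|\varrho_K\|_{q/2,B}\,\|f\|_{s,B}^2\le1,
\]
and \eqref{f:infinitesimal} follows on multiplying by $\mu(B)$.

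\smallskip
\emph{Step 3: averaging over the centre.} For general $f$, apply Step 2 to $\eta f$, where $\eta:=\min\{1,(2-4d(z,\cdot))_+\}$. This yields
\[
\int_{B_{1/4}(z)}\varrho_Kf^2\le\int_{B_{1/2}(z)}\big(2\delta|\nabla f|^2+(32\delta+C_\delta)f^2\big)\qquad\forall z\in M.
\]
Integrate against $d\mu(z)/V(z)$. For every $x\in M$,
\[
\int_{B_{1/4}(x)}\frac{d\mu(z)}{V(z)}\ge D^{-2}
\qquad\text{and}\qquad
\int_{B_{1/2}(x)}\frac{d\mu(z)}{V(z)}\le1.
\]
The first bound follows from \eqref{f:doubling} with $x$ and $z$ exchanged, and the second from $B_{1/2}(x)\subset B_1(z)$. Fubini's theorem now gives \eqref{f:infinitesimal} with constants $2D^2\delta$ and $D^2(32\delta+C_\delta)$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{t:A})]
For $1<p\le2$ use Lemma~\ref{l:small}. For $p>2$, take $\delta=2/p^2$ in Proposition~\ref{p:form}. Since $\varrho_0\le\varrho_K+(n-1)K^2$, condition \eqref{f:form} holds with $\Lambda=C_\delta+(n-1)K^2$, and Lemma~\ref{l:bochner} gives \ref{GE}.
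\end{proof}

\begin{remark}
Proposition~\ref{p:form} can also be deduced from the local Sobolev inequality of \cite{DWZ}, by scaling, H\"older's inequality and localisation. The direct proof above makes Theorem~\ref{t:A} independent of that paper.
\end{remark}

\section{Gradient estimates: global integral Ricci bounds}\label{s:global}

The injectivity radius enters only through Croke's inequality \cite[Proposition~14]{Cr}: if $r_{\mathrm{inj}}(M)\ge i>0$, then $\mu(B_R(x))\ge v_nR^n$ for all $x\in M$ and $R\le i/2$, where $v_n>0$ depends only on $n$. As noted in \cite[Remark~1.3]{DWZ}, such a volume bound makes the integral curvature small at small scales.

\begin{proof}[Proof (of Theorem~\ref{t:B})]
For $R\le i/2$, Croke's inequality gives
\[
k(q/2,R,0)\le v_n^{-2/q}\,R^{2-2n/q}\,\|\varrho_0\|_{q/2}.
\]
Since $q>n$, we can fix $R$ so that the right side is at most $\varepsilon(n,q,0)$. The left side equals $k(q/2,1,0)$ computed for the metric $R^{-2}g$. Applying Theorem~\ref{t:A} to that metric and scaling back, we conclude that
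\[
\|\nabla u\|_p\le C(n,p,q)\,\big[R^{-1}\|u\|_p+R\,\|\Delta u\|_p\big]\qquad\forall u\in C_c^\infty(M).\qedhere
\]
\end{proof}

\end{document}
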